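\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\title[Rigidity of asymptotic formulas]{Rigidity of asymptotic formulas for orthogonal polynomials and a criterion for the existence of wave operators}
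\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be an arbitrary Jacobi operator. Suppose that its orthonormal polynomials obey the Bernstein--Szeg\H o asymptotic formula on some set of positive measure, or that the wave operator for $J$ and the free operator exists on one non-zero vector. We prove that $J$ is then a Hilbert--Schmidt perturbation of the free operator.

This leads to necessary and sufficient conditions on the coefficients of $J$ for the asymptotic formula and for the existence of the wave operators in the mean. We also find such conditions for Schr\"odinger operators with bounded potentials, where the role of $\ell^2$ is played by the Sobolev space ${\sf H}^{-2}$. The proofs rest on a theorem about analytic functions converging on a boundary set without any bound on their Nevanlinna characteristics.
\end{abstract}

\maketitle

\section{Introduction}

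\subsection{Main result}

Let $J$ be a Jacobi operator in $\ell^2(\Z_+)$ with arbitrary, possibly unbounded, coefficients $a_n>0$, $b_n\in\R$. We denote by $P_n(\la)$ its orthonormal polynomials, by $d\rho$ its spectral measure and by $\tau(\la)$ the density of the absolutely continuous part of $d\rho$.

D.~Yafaev \cite{Y} showed that if $P_n(\la)$ have an oscillating asymptotic behavior, then the amplitude and the phase satisfy identities in which $a_n$, $b_n$ do not appear. He derived them from the large time behavior of the associated unitary groups. The asymptotic formula itself is an assumption in \cite{Y}. We determine for which operators it is true in the basic case
\begin{equation}\label{gen}
P_n(\la)=2\kappa(\la)\cos\big(n\omega(\la)+\Phi(\la)\big)+o(1),\quad n\to\infty,
\end{equation}
and for which operators the evolution is asymptotically free.

After an affine change of $\la$ one necessarily has $\cos\omega(\la)=\la$ (see Lemma~\ref{coef}). So \eqref{gen} is the Bernstein--Szeg\H o formula
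\begin{equation}\label{BS}
P_n(\la)=2\kappa(\la)\sin\big((n+1)\theta+\xi(\la)\big)+o(1),\quad \la=\cos\theta,\quad \theta\in(0,\pi).
\end{equation}
We understand it in a very weak sense. Formula \eqref{gen} or \eqref{BS} \emph{holds on a set} $E$ if the functions $\kappa>0$ and $\Phi$ or $\xi$ are real and measurable, and the remainder tends to zero in measure on $E$. Set
\[
A_n=\sum_{m<n}\ln(2a_m),\quad B_n=\sum_{m<n}b_m,\quad \tau_0(\la)=2\pi^{-1}\sqrt{1-\la^2}.
\]
Let $\nu(s)$ be the number of eigenvalues of $J$ in $(s,\infty)$ if $s>1$ and in $(-\infty,s)$ if $s<-1$, and let
\begin{equation}\label{sig}
\sigma(s)=\begin{cases}(2\pi)^{-1}\sqrt{1-s^2}\,\ln\big(\tau_0(s)/\tau(s)\big),&|s|<1,\\ \sqrt{s^2-1}\,\nu(s),&|s|>1.\end{cases}
\end{equation}

\begin{theorem}\label{T1}
Formula \eqref{BS} holds on some set $E\subset(-1,1)$ of positive measure if and only if
\begin{equation}\label{HS}
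\boxed{\sum_{n=0}^\infty\big((a_n-1/2)^2+b_n^2\big)<\infty}
\end{equation}
and the sequences $A_n$, $B_n$ have finite limits $A$, $B$. In this case it holds on the whole interval $(-1,1)$, and almost everywhere
\begin{equation}\label{amp}
2\pi\tau(\la)\kappa^2(\la)=(1-\la^2)^{-1/2},
\end{equation}
\begin{equation}\label{phase}
\xi(\la)=\frac1{\sqrt{1-\la^2}}\Big(A\la+B+\pv\int_\R\frac{\sigma(s)\,ds}{\la-s}\Big)\pmod{2\pi}.
\end{equation}
\end{theorem}

The sufficiency of these conditions is due to D.~Damanik and B.~Simon \cite{DS}. The new assertion is their necessity: the behavior of $P_n$ on an arbitrarily small part of the spectrum controls the whole operator. Identity \eqref{amp} is the universal relation of \cite{Y}, obtained here without any smoothness assumptions, and \eqref{phase} is its counterpart for the phase shift.

\subsection{Existence of wave operators}

Let $J^{(0)}$ be the free operator, for which $a_n=1/2$, $b_n=0$. We say that the wave operator $W_\pm$ \emph{exists in the mean} on a vector $u$ if there is a vector $W_\pm u$ such that
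\begin{equation}\label{W}
\lim_{T\to\infty}\frac1T\int_0^T\big\|e^{\pm itJ}e^{\mp itJ^{(0)}}u-W_\pm u\big\|^2dt=0.
\end{equation}
These are the strong Abelian wave operators of scattering theory \cite{Ybook}. Relation \eqref{W} is obviously satisfied if the usual strong limit exists. A subset $\cN$ of $\Z_+$ or of $\R_+$ has \emph{density one} if the proportion of $[0,N]$ that it occupies tends to $1$ as $N\to\infty$.

\begin{theorem}\label{T2}
For an arbitrary Jacobi operator $J$, the following assertions are equivalent.

{\rm(i)} The operator $W_+$ exists in the mean on some vector $u\ne0$.

{\rm(ii)} Condition \eqref{HS} holds, and $A_n$, $B_n$ have finite limits along a set of density one.

{\rm(iii)} Both operators $W_\pm$ exist in the mean on all vectors and are complete, that is, they are isometries onto the absolutely continuous subspace of $J$.
\end{theorem}

\begin{corollary}\label{C1}
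If $e^{itJ}e^{-itJ^{(0)}}u$ converges as $t\to+\infty$ for one vector $u\neq0$, then $J-J^{(0)}$ is a Hilbert--Schmidt operator.
\end{corollary}

By \cite{KS}, the essential spectrum of such an operator is $[-1,1]$, and $\tau>0$ almost everywhere on this interval. Thus a Jacobi operator cannot be asymptotically free at some energies and have, say, pure point spectrum in another part of $[-1,1]$. For the usual strong limits we claim only that condition (ii) is necessary.

\subsection{Schr\"odinger operators}

Let $H=-d^2/dx^2+V(x)$ and $H^{(0)}=-d^2/dx^2$ act in $L^2(\R_+)$ with the Dirichlet boundary condition. Because of rapidly oscillating potentials, the condition $V\in L^2$ is not necessary for scattering. Nevertheless there is again an exact criterion. We extend $V$ by zero to $x<0$ and set
\[
Q(x)=\int_x^\infty e^{x-y}V(y)\,dy .
\]

\begin{theorem}\label{T3}
Let $V\in L^\infty(\R_+)$ be real. For the pair $H^{(0)}$, $H$, each of the assertions {\rm(i)} and {\rm(iii)} of Theorem~\ref{T2} holds if and only if
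\begin{equation}\label{H2}
\boxed{V\in{\sf H}^{-2}(\R)}
\end{equation}
and the function
\begin{equation}\label{ren}
B(x)=\int_0^x\big(V(y)-Q^2(y)\big)dy
\end{equation}
has a finite limit as $x\to\infty$ along a set of density one.
\end{theorem}

Earlier work is discussed in Sect.~2.3. Our main tool, Theorem~\ref{rig}, is established in Sect.~3. Theorems~\ref{T1} and \ref{T2} are proved in Sect.~4 and Theorem~\ref{T3} in Sect.~5. The letters $C$, $c$ stand for positive constants independent of $n$ and $x$. We write $g^\pm=\max\{\pm g,0\}$.

\section{Jacobi operators and orthogonal polynomials}

\subsection{Basic facts}

The facts listed in this subsection can be found in \cite{AKH} and \cite[Sect.~2]{KS}. By a Jacobi operator we mean any self-adjoint extension of the operator
\[
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\quad a_{-1}=0,
\]
defined on finitely supported sequences. The vector $e_0=(1,0,\dots)$ is cyclic, and $\rho$ is its spectral measure. For $z$ in the upper half-plane $\C_+$, the sequences $P_n(z)$ and $\psi(z)=(J-z)^{-1}e_0$ solve the equation
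\begin{equation}\label{rec}
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n,\quad n\ge1,
\end{equation}
and
\begin{equation}\label{wr}
a_{n-1}(P_{n-1}\psi_n-P_n\psi_{n-1})=1,\quad \Im(P_n/P_{n-1})>0,\quad n\geq 1.
\end{equation}

Let $J^{(n)}$ have the coefficients of $J$ for $m<n$ and the free ones for $m\ge n$. The objects $\rho,\tau,\sigma,\psi$ for $J^{(n)}$ are denoted by $\rho_n,\tau_n,\sigma_n,\psi^{(n)}$. We choose $\sqrt{z^2-1}\sim z$ at infinity and put $\zeta=z-\sqrt{z^2-1}$. Values of analytic functions on the real axis are always taken from above, so that $\zeta=e^{-i\theta}$ for $z=\cos\theta$. The Jost function of $J^{(n)}$ is
\begin{equation}\label{fn}
f_n(z)=\zeta^n\big(P_n(z)-2a_{n-1}\zeta P_{n-1}(z)\big),\quad f_0=1.
\end{equation}
It is a polynomial in $\zeta$, and
\begin{equation}\label{det}
f_n(z)=e^{-A_n}\det\big(I+(J^{(n)}-J^{(0)})(J^{(0)}-z)^{-1}\big).
\end{equation}
It does not vanish on $\C_+\cup(-1,1)$. Its zeros on $\R\setminus[-1,1]$ are simple and are the eigenvalues of $J^{(n)}$. The measure $\rho_n$ is absolutely continuous on $(-1,1)$, and
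\begin{equation}\label{taun}
\tau_n=\tau_0|f_n|^{-2},\qquad \psi^{(n)}_m(z)=-2\zeta^{m+1}/f_n(z),\quad m\ge n.
\end{equation}
Definition \eqref{fn} gives
\begin{equation}\label{Pf}
\sin\theta\,P_n(\la)=\Im\big(e^{i(n+1)\theta}f_n(\la)\big),\quad\la=\cos\theta.
\end{equation}

\begin{lemma}\label{low}
If $\Lambda$ is an interval with closure in $(-1,1)$, then
\[
\int_\Lambda|f_n(\la+i\ve)|^{-2}d\la\le C,\quad 0\le\ve\le2/n,\quad n\geq1.
\]
\end{lemma}

\begin{proof}
For $\ve=0$ this follows from $\int\tau_n\,d\la\le1$. For $z=\la+i\ve$ with $\ve>0$ we have $|\zeta|\ge e^{-C\ve}$, so \eqref{taun} gives $\ve\|\psi^{(n)}(z)\|^2\ge c|f_n(z)|^{-2}$. The integral of the left-hand side over $\la\in\R$ equals $\pi$.
\end{proof}

\subsection{The sum rule}

We fix the branch of $\ln f_n$ which is real at infinity. The next lemma is a form of the sum rule of R.~Killip and B.~Simon \cite{KS}. Representations of the type \eqref{rep} were used in \cite{NPVY}.

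\begin{lemma}\label{sum}
For $z\in\C_+$,
\begin{equation}\label{rep}
\sqrt{z^2-1}\,\ln f_n(z)=-A_nz-B_n+\int_\R\frac{\sigma_n(s)\,ds}{s-z}.
\end{equation}
Moreover,
\begin{equation}\label{P2}
\int_\R\sigma_n\,ds=\frac12\sum_{m<n}b_m^2+\frac14\sum_{m<n}\big(4a_m^2-1-\ln(4a_m^2)\big).
\end{equation}
The function $\sigma_n^-$ is supported in $[-1,1]$, and $\|\sigma_n^-\|_{L^2}\le1$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{rep} is analytic outside a bounded real interval, is real on the rest of $\R$, and has at worst finitely many logarithmic singularities. Its imaginary part on $\R$ equals $\pi\sigma_n$. For $|s|<1$ this follows from \eqref{taun}. For $\pm s>1$ it holds because $\pm\pi^{-1}\arg f_n(s)$ counts the zeros between $s$ and $\pm\infty$. By \eqref{det},
\begin{equation}\label{inf}
\ln f_n(z)=-A_n-\frac{B_n}z-\frac1{2z^2}\sum_{m<n}\Big(b_m^2+2a_m^2-\frac12\Big)+O(z^{-3})
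\end{equation}
as $z\to\infty$. The Cauchy formula now yields \eqref{rep}, and the coefficients at $z^{-1}$ give \eqref{P2}. Finally, $(\sigma_n^-)^2\le\pi^{-2}(1-s^2)|f_n|^{-2}\le\tau_n$.
\end{proof}

We also use the sum rule for $J$ itself \cite[Sect.~8]{KS}: under assumption \eqref{HS}, function \eqref{sig} is integrable and
\begin{equation}\label{P2inf}
\int_\R\sigma\,ds=\lim_{n\to\infty}\int_\R\sigma_n\,ds .
\end{equation}

\subsection{Earlier results}

Formula \eqref{BS} goes back to S.~Bernstein and G.~Szeg\H o \cite{Sz}. Measures with infinitely many mass points outside $[-1,1]$ were treated by F.~Peherstorfer and P.~Yuditskii \cite{PY}. Damanik and Simon \cite{DS} proved that the conditions of Theorem~\ref{T1} are necessary and sufficient for the convergence of $\zeta^nP_n(z)$ to a non-trivial limit \emph{outside} the spectrum. They also deduced \eqref{BS} from these conditions in the $L^2$ sense. Outside the spectrum the necessity comes from expansion \eqref{inf}. Our task is to reach the point $z=\infty$ starting from a set $E$ \emph{on} the spectrum.

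Sufficient conditions for the existence of wave operators have a long history. Close to the square summable threshold, we mention the theorem of M.~Christ and A.~Kiselev \cite{CK} for $V\in L^1+L^p$, $p<2$, and the theorem of S.~Denisov \cite{Den} on time averaged modified wave operators for $V(x)\ln(x+2)\in L^2$. Denisov and G.~Young \cite{DY} constructed the usual wave operators for Jacobi operators of the Szeg\H o class under a logarithmic condition on the Verblunsky coefficients. Non-existence is known for particular classes of perturbations, such as Coulomb type \cite{Dol}, sparse or random ones \cite{KLS}.

The closest necessary condition known to us is due to R.~Bessonov and Denisov \cite{BD}. For Krein strings and Dirac operators they proved that suitably modified wave operators exist exactly when the spectral measure satisfies the Szeg\H o condition. Those evolutions have no dispersion, and their analysis is based on the motion of the wave front. The groups $e^{-itJ}$ and $e^{-itH}$ are dispersive, and our argument is different.

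\section{Boundary convergence of analytic functions}

On the unit circle, an analogue of the necessity in Theorem~\ref{T1} is immediate. The reciprocals of the reversed orthonormal polynomials are bounded in the Hardy space $H^2$, so their convergence on a boundary set of positive measure propagates inside the disc by the Khinchin--Ostrowski theorem \cite{Pr}. The functions $1/f_n$, however, have poles at the eigenvalues of $J^{(n)}$, about which nothing is known in advance. Moreover, convergence of $f_n$ on $E$ controls $\ln f_n$ only modulo $2\pi i$, and $E$ need not contain an interval. Theorem~\ref{rig} deals with both difficulties.

\subsection{Factorization}

For a bounded open interval $\Lambda$, let $D(\Lambda)$ be the open disc with diameter $\Lambda$ and $D_+(\Lambda)=D(\Lambda)\cap\C_+$. For real $g\in L^1(\R)$, set
\[
(\cC g)(z)=\frac1{\pi i}\int_\R\frac{g(s)\,ds}{s-z},\qquad (\cP g)(z)=\Re(\cC g)(z)=\frac{\Im z}\pi\int_\R\frac{g(s)\,ds}{|s-z|^2}.
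\]
We need two classical facts \cite{Ko}. By the Kolmogorov theorem, convergence of $g_n$ in $L^1(\R)$ implies convergence of the boundary values of $\cC g_n$ in measure. By the Luzin--Privalov theorem, an analytic function is determined by its non-tangential limits on a set of positive measure.

\begin{assumption}\label{A}
The functions $h_n$ are analytic in $D_+(\Lambda)$ and continuous in its closure. For some numbers $N_n\ge1$,
\begin{equation}\label{AA}
\int_\Lambda|e^{-h_n(\la)}|^2d\la\le C,\qquad |h_n(z)|\le\frac{CN_n}{\Im z},\quad z\in D_+(\Lambda).
\end{equation}
\end{assumption}

\begin{lemma}\label{fac}
Let Assumption~\ref{A} hold. Let $\Delta$ be an open interval with closure in $\Lambda$, and let $g_n=\Re h_n$ on $\Delta$, $g_n=0$ on $\R\setminus\Delta$. Then $\|g_n\|_{L^1}\le CN_n$ and
\begin{equation}\label{fact}
h_n=\cC g_n+i\Omega_n\quad\text{in }D_+(\Delta),
\end{equation}
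where $\Omega_n$ is analytic in $D(\Delta)$ and real on $\Delta$. On compact subsets of $D(\Delta)$,
\begin{equation}\label{Om}
|\Omega_n|+|\Omega_n'|+|\Omega_n''|\le CN_n .
\end{equation}
\end{lemma}

\begin{proof}
On the circle with diameter $[\la_1,\la_2]$ one has
\begin{equation}\label{circ}
|(z-\la_1)(\la_2-z)|=(\la_2-\la_1)|\Im z|.
\end{equation}
First take $(\la_1,\la_2)=\Lambda$. By the Cauchy theorem and \eqref{AA}, the integral of $(\la-\la_1)(\la_2-\la)h_n(\la)$ over $\Lambda$ is $O(N_n)$. We take the real part and use the inequality
\begin{equation}\label{el}
|g|\le g+e^{-2g},\quad g\in\R .
\end{equation}
This gives $\|g_n\|_{L^1}\le CN_n$.

Define $\Omega_n$ by \eqref{fact}. Its imaginary part $\cP g_n-\Re h_n$ vanishes on $\Delta$. Hence $\Omega_n$ extends to $D(\Delta)$ by reflection, and $|\Omega_n(z)|\le CN_n/|\Im z|$. Now take any $[\la_1,\la_2]\subset\Delta$ and apply the maximum principle to $(z-\la_1)(\la_2-z)\Omega_n(z)$. In view of \eqref{circ} and the Cauchy estimates, we get \eqref{Om}.
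\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{rig}
Let Assumption~\ref{A} hold. Suppose that $e^{h_n}\to f$ in measure on a set $E\subset\Lambda$ of positive measure, where $0<|f|<\infty$.

$1^0$ If $N_n\to\infty$, then every locally uniform limit point of the sequence $h_n/N_n$ in $D_+(\Lambda)$ is a constant belonging to $i\R$.

$2^0$ If the sequence $N_n$ is bounded, then $e^{h_n}$ converges locally uniformly in $D_+(\Lambda)$.
\end{theorem}

\begin{proof}
We may suppose that $E$ is compact, and apply Lemma~\ref{fac} with $\Delta\supset E$. Each function $I_n=\exp(-\cC g_n)$ is analytic and bounded in $\C_+$. We have $|I_n|=e^{-g_n}$ on $\R$ and
\begin{equation}\label{In}
I_n=e^{i\Omega_n-h_n}\quad\text{in }D_+(\Delta)\cup\Delta.
\end{equation}

We start with $2^0$. By \eqref{AA}, the functions $I_n/(z+i)$ are bounded in $H^2(\C_+)$. Every subsequence has a further subsequence along which they converge weakly to some $I/(z+i)$, while $\Omega_n\to\Omega$ and $h_n\to h$ locally uniformly. By \eqref{In}, $I=e^{i\Omega}/f$ almost everywhere on $E$. Thus $e^{-h}=Ie^{-i\Omega}$ has the non-tangential limits $1/f$ on $E$, and so does not depend on the subsequence.

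Let us prove $1^0$. Passing to a subsequence, we assume that $h_n/N_n\to h$ and that $e^{h_n}\to f$ almost everywhere on $E$. We write $N=N_n$.

\emph{Step 1: choice of boundary points.} By the Luzin and Egorov theorems, we can diminish $E$ so that $f$ is continuous on $E$ and the convergence is uniform there. By the Lebesgue and Egorov theorems, there is a compact set $E'\subset E$ of positive measure such that
\begin{equation}\label{dens}
\lim_{r\to0}\sup_{\la\in E'}r^{-1}\big|(\la-r,\la+r)\setminus E\big|=0.
\end{equation}
Let $E_n$ be the compact set of those $\la\in E'$ for which
\begin{equation}\label{En}
\int_\R|I_n(\la+s/N)|^2\frac{ds}{1+s^2}\le M.
\end{equation}
By \eqref{AA}, the integral of the left-hand side over $\la\in E'$ is bounded. So we can fix $M$ such that $|E_n|\ge\frac34|E'|$ for all $n$.

\emph{Step 2: passage to the height $1/N$.} We claim that
\begin{equation}\label{cl}
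\sup_{\la\in E_n}\big|e^{h_n(\la+w/N)}-f(\la)\big|\to0
\end{equation}
locally uniformly in $w\in\C_+$. By compactness and \eqref{Om}, it suffices to consider points $\la_n\in E_n$ and a subsequence along which $\la_n\to\la_*\in E'$ and $\Omega_n'(\la_n)/N\to\beta\in\R$. Then $\Omega_n(\la_n+w/N)-\Omega_n(\la_n)\to\beta w$ locally uniformly in $w\in\C$. Set
\[
K_n(w)=e^{-i\Omega_n(\la_n)}I_n(\la_n+w/N).
\]
By \eqref{In} and \eqref{dens}, $K_n(s)\to e^{i\beta s}/f(\la_*)$ in measure on every bounded real interval. By \eqref{En}, the functions $K_n/(w+i)$ are bounded in $H^2(\C_+)$. If $K/(w+i)$ is their weak limit point, then $K$ has the boundary values $e^{i\beta s}/f(\la_*)$, and hence $K(w)=e^{i\beta w}/f(\la_*)$. Therefore $K_n(w)\to e^{i\beta w}/f(\la_*)$ locally uniformly in $\C_+$. Using \eqref{In} once more, we obtain \eqref{cl}.

Relation \eqref{cl} can be differentiated at $w=i$. Thus there are positive numbers $\delta_n\to0$ such that
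\begin{equation}\label{small}
|\Re h_n(\la+i/N)|\le C,\qquad |h_n'(\la+i/N)|\le\delta_nN,\qquad\la\in E_n.
\end{equation}

\emph{Step 3: estimates in cones.} Let $\la\in E_n$. By \eqref{Om}, $\Im\Omega_n(\la+i/N)=O(1)$. So \eqref{fact} and \eqref{small} show that $(\cP g_n)(\la+i/N)=O(1)$. By \eqref{el} and \eqref{En}, the same is true for $\cP|g_n|$, that is,
\[
\int_\R\frac{|g_n(s)|\,ds}{|s-\la-i/N|^2}\le CN.
\]
If $z$ belongs to the cone $\Gamma_\la=\{|\Re z-\la|\le\Im z\}$, then $|s-\la-i/N|\le3|s-z-i/N|$ for all real $s$. Let $D'\subset D(\Delta)$ be the closed disc whose diameter is a compact subinterval of $\Delta$ containing $E$ in its interior. It follows from \eqref{fact} and \eqref{Om} that, for large $n$,
\begin{equation}\label{cone}
|h_n'(z+i/N)|\le C_0N,\qquad|\Re h_n(z+i/N)|\le C(N\Im z+1)
\end{equation}
whenever $z\in\Gamma_\la\cap D'$ and $\la\in E_n$.

\emph{Step 4: the maximum principle.} We use a variant of Privalov's sawtooth construction. Let $\omega_n=\cP{\bf 1}_{E_n}$ be the harmonic measure of $E_n$, and let
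\[
\mathcal D_n=\{z\in\C_+:\omega_n(z)>1/2\}.
\]
Clearly, $\mathcal D_n\subset D'$. The interval $|s-\Re z|\le\Im z$ has harmonic measure $1/2$ at $z$, so it meets $E_n$ if $z\in\mathcal D_n$. Hence \eqref{cone} holds in the closure of $\mathcal D_n$. A boundary point of $\mathcal D_n$ either satisfies $\omega_n=1/2$ or belongs to $E_n$, where \eqref{small} applies. For large $n$ the subharmonic function
\[
\ln\frac{|h_n'(z+i/N)|}{C_0N}+\big(2\omega_n(z)-1\big)\ln\frac{C_0}{\delta_n}
\]
therefore has non-positive upper limits on $\partial\mathcal D_n$. Consequently,
\begin{equation}\label{two}
N^{-1}|h_n'(z+i/N)|\le C_0(\delta_n/C_0)^{2\omega_n(z)-1},\quad z\in\mathcal D_n.
\end{equation}

Along a subsequence, ${\bf 1}_{E_n}\to\chi$ weakly in $L^2(E')$. The mean value of $\chi$ over $E'$ is at least $3/4$, so $\sup\cP\chi\ge3/4$. Thus there is a fixed disc in $\C_+$ on which $\omega_n>2/3$ for large $n$. By \eqref{two}, $h'=0$ on this disc, and $h$ is constant. Finally, the second estimate \eqref{cone} at the points $z=\la_n+iy$, $\la_n\in E_n$, gives $|\Re h|\le Cy$ for all small $y>0$. Hence $\Re h=0$.
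\end{proof}

\subsection{Additional results}

The following two lemmas serve the proofs of sufficiency.

\begin{lemma}\label{back}
Let Assumption~\ref{A} hold with $N_n=1$. If $h_n$ converges in $D_+(\Lambda)$ and $\Re h_n$ converges in $L^1_{\rm loc}(\Lambda)$, then $h_n$ converges in measure on $\Lambda$.
\end{lemma}

\begin{proof}
In \eqref{fact}, the functions $\cC g_n$ converge in $\C_+$ and in measure on $\Delta$. Hence $\Omega_n$ converges in $D_+(\Delta)$, and by \eqref{Om} and the Vitali theorem in $D(\Delta)$. It remains to exhaust $\Lambda$ by the intervals $\Delta$.
\end{proof}

\begin{lemma}\label{ent}
Let $\tau_n$ be positive continuous functions on an open interval, and let $\rho$ be a measure there whose absolutely continuous part is $\tau\,d\la$. Suppose that, in the sense of vague convergence,
\begin{equation}\label{vag}
\tau_n\,d\la\to d\rho,\qquad\tau_n^{-1}d\rho\to d\la,
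\end{equation}
and that $\ln\tau_n$ is bounded in $L^1_{\rm loc}$. Then $\ln\tau\in L^1_{\rm loc}$, and $\ln\tau_n\to\ln\tau$, $\tau/\tau_n\to1$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a compact subinterval. The entropy is weakly upper semicontinuous \cite[Sect.~5]{KS}, so the first relation \eqref{vag} implies
\[
\limsup_{n\to\infty}\int_\Delta\ln\tau_n\,d\la\le\int_\Delta\ln\tau\,d\la .
\]
In particular, $\ln\tau\in L^1(\Delta)$. Put $w_n=\tau/\tau_n$. The second relation \eqref{vag} gives $\limsup\int_\Delta w_n\,d\la\le|\Delta|$. Hence the integrals over $\Delta$ of the non-negative functions $w_n-1-\ln w_n$ tend to zero. It remains to note that $|w-1|+|\ln w|\le\delta+C_\delta(w-1-\ln w)$ for every $\delta>0$.
\end{proof}

\section{Asymptotic formulas and wave operators}

\subsection{Necessity}

\begin{lemma}\label{coef}
Let \eqref{gen} hold on a set $E$ of positive measure. Suppose that $\omega\in C^1$ and $\omega'\ne0$ on a compact interval containing $E$. Then $a_n\to a>0$, $b_n\to b$, and $\la=b+2a\cos\omega(\la)$ almost everywhere on $E$.
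\end{lemma}

\begin{proof}
Let $(\alpha_-,\beta,\alpha_+,\gamma)$ be a limit point of the vectors $(a_{n-1},b_n,a_n,1)$ normalized to unit length, and let
\[
r=\alpha_-e^{-i\omega}+\beta+\alpha_+e^{i\omega}-\gamma\la .
\]
By \eqref{rec}, the bounded functions $\Re(e^{i(n\omega+\Phi)}r)$ tend to zero in measure on $E$ along a subsequence. By the Riemann--Lebesgue lemma, the integrals of their squares tend to $\frac12\int_E|r|^2d\la$. Thus $r=0$ almost everywhere on $E$. Hence $\alpha_-=\alpha_+$ and $2\alpha_+\cos\omega+\beta=\gamma\la$. Neither $\la$ nor $\cos\omega$ is constant on a set of positive measure. It follows that $\gamma>0$, $\alpha_+>0$, and that the ratios $\alpha_+/\gamma$, $\beta/\gamma$ do not depend on the limit point.
\end{proof}

The next assertion is the common core of Theorems~\ref{T1} and \ref{T2}.

\begin{proposition}\label{core}
Let $n\to\infty$ along an infinite set $\cN$, and let $0\le\ve_n\le2/n$. Suppose that $f_n(\la+i\ve_n)\to f(\la)$ in measure on a set $E\subset(-1,1)$ of positive measure, where $0<|f|<\infty$. Then \eqref{HS} holds, and $A_n$, $B_n$ have finite limits along $\cN$.
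\end{proposition}

\begin{proof}
Everywhere in the proof $n\in\cN$. We may suppose that $E$ lies in an open interval $\Lambda$ with closure in $(-1,1)$. Since
\[
\frac1{s-z}=\frac{s+z}{1+s^2}+\frac{1+z^2}{(1+s^2)(s-z)},
\]
formula \eqref{rep} can be written as
\begin{equation}\label{rep2}
\sqrt{z^2-1}\,\ln f_n(z)=p_n(z)+(1+z^2)F_n(z)-\int_{-1}^1\frac{\sigma_n^-(s)\,ds}{s-z}.
\end{equation}
Here $p_n$ is a real polynomial of degree at most one, and
\[
F_n(z)=\int_\R\frac{\sigma_n^+(s)\,ds}{(1+s^2)(s-z)}.
\]
Set $N_n=1+|p_n(i)|+|F_n(i)|$. Because $\Im F_n\ge0$, we have $|F_n(z)|\le C|F_n(i)|/\Im z$ on bounded subsets of $\C_+$. The last term in \eqref{rep2} does not exceed $C/\Im z$. Together with Lemma~\ref{low}, this shows that $h_n(z)=\ln f_n(z+i\ve_n)$ satisfy Assumption~\ref{A}.

Suppose that $N_n\to\infty$ along a subsequence. We may assume that $p_n/N_n\to p$ and $F_n/N_n\to F$, where $\Im F\ge0$ and $|p(i)|+|F(i)|=1$. By part $1^0$ of Theorem~\ref{rig},
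\[
p(z)+(1+z^2)F(z)=i\gamma\sqrt{z^2-1},\quad z\in\C_+,
\]
for some real $\gamma$. Then $\Im F(s)=\pm\gamma\sqrt{s^2-1}/(1+s^2)$ for $\pm s>1$, which forces $\gamma=0$. Setting $z=i$, we get $p=0$, and then $F=0$. This contradiction shows that the sequence $N_n$ is bounded. In particular,
\begin{equation}\label{mass}
\Im F_n(i)=\int_\R\frac{\sigma_n^+(s)\,ds}{(1+s^2)^2}\le C.
\end{equation}

Keeping here only $1<|s|<2$, we see that the number of eigenvalues of $J^{(n)}$ outside $[-2,2]$ does not exceed some $K$ independent of $n$. Therefore the coefficients of $J$ are bounded. Indeed, otherwise there would be $K+1$ disjoint and pairwise non-adjacent diagonal $2\times2$ blocks of $J$, each with an eigenvalue outside $[-2,2]$. For large $n$ their direct sum is a compression of $J^{(n)}$, contrary to the variational principle.

Thus all $\sigma_n$ are supported in one interval $[-R,R]$, and \eqref{mass} gives $\|\sigma_n\|_{L^1}\le C$. Now \eqref{HS} follows from \eqref{P2}.

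Comparing \eqref{rep} and \eqref{rep2} at $z=i$, we find that $A_n$ and $B_n$ are bounded. So the functions $\ln f_n$ are locally uniformly bounded on the complement of $[-R,R]$ in the Riemann sphere. By part $2^0$ of Theorem~\ref{rig}, any two of their limit points differ by a constant in $2\pi i\Z$. This constant is zero because both are real at infinity. Hence $\ln f_n$ converges, and by \eqref{inf} so do $A_n$ and $B_n$.
\end{proof}

\subsection{Sufficiency}

We need a version of the theorem of \cite{DS} in which $A_n$ and $B_n$ are allowed to diverge.

\begin{proposition}\label{suf}
Let \eqref{HS} hold. Then $\tau>0$ almost everywhere on $(-1,1)$, and $\tau/\tau_n\to1$ in $L^1_{\rm loc}(-1,1)$. Moreover, in measure on $(-1,1)$,
\begin{equation}\label{lim}
f_n(\la)\exp\Big(-i\frac{A_n\la+B_n}{\sin\theta}\Big)\to\sqrt{\frac{\tau_0(\la)}{\tau(\la)}}\,\exp\Big(\frac i{\sin\theta}\pv\int_\R\frac{\sigma(s)\,ds}{\la-s}\Big).
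\end{equation}
\end{proposition}

\begin{proof}
We check the conditions of Lemma~\ref{ent}. Since $\|J^{(n)}-J\|\to0$, we have $\rho_n\to\rho$ weakly. Lemma~\ref{sum} shows that $\ln\tau_n$ is bounded in $L^1_{\rm loc}(-1,1)$. Since $a_n\to1/2$ and $b_n\to0$, we have
\[
\int\phi\,P_nP_{n+l}\,d\rho=(\phi(J)e_n,e_{n+l})\to\frac1\pi\int_0^\pi\phi(\cos\theta)\cos l\theta\,d\theta
\]
for polynomials $\phi$, and hence for all continuous $\phi$. On $(-1,1)$,
\[
|f_n|^2=P_n^2-4a_{n-1}\la P_nP_{n-1}+4a_{n-1}^2P_{n-1}^2 .
\]
Therefore $|f_n|^2d\rho\to\tau_0\,d\la$ vaguely on $(-1,1)$, which is the second relation \eqref{vag}.

Lemma~\ref{ent} gives the assertions about $\tau$ and shows that $\sigma_n\to\sigma$ in measure on $(-1,1)$. Outside $[-1,1]$ we have $\sigma_n\to\sigma$ almost everywhere, because $J^{(n)}\to J$ in norm. The functions $\sigma_n^-$ are bounded in $L^2(-1,1)$, so they converge to $\sigma^-$ in $L^1$. By \eqref{P2inf} and the Scheff\'e lemma, also $\sigma_n^+\to\sigma^+$ in $L^1(\R)$. Now \eqref{lim} follows from \eqref{rep} and the Kolmogorov theorem.
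\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let \eqref{BS} hold on $E$. Lemma~\ref{coef} with $\omega=\theta$ gives $a_n\to1/2$. Substituting \eqref{BS} into \eqref{fn}, we find that
\begin{equation}\label{fk}
f_n\to2\kappa\sin\theta\,e^{i\xi}
\end{equation}
in measure on $E$. So Proposition~\ref{core} applies with $\ve_n=0$ and all $n\geq1$.

Conversely, if \eqref{HS} holds and $A_n$, $B_n$ converge, then \eqref{lim} and \eqref{Pf} yield \eqref{BS} on $(-1,1)$. Comparing \eqref{lim} with \eqref{fk}, we obtain \eqref{amp} and \eqref{phase}.
\end{proof}

\subsection{Asymptotic evolution}

Here we prove Theorem~\ref{T2}. The implication (iii)$\Rightarrow$(i) is trivial.

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}]
Let $v=W_+u$ and $z=\la+i\ve$. By the Parseval identity,
\begin{multline*}
\frac\ve\pi\int_\R\big\|(J^{(0)}-z)^{-1}u-(J-z)^{-1}v\big\|^2d\la\\
=2\ve\int_0^\infty e^{-2\ve t}\big\|e^{-itJ^{(0)}}u-e^{-itJ}v\big\|^2dt .
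\end{multline*}
According to \eqref{W}, this tends to zero as $\ve\to0$. Write $v=\phi(J)e_0$ and $u=\phi_0(J^{(0)})e_0$, where $\phi\in L^2(d\rho)$ and $\phi_0\in L^2(d\rho_0)$ are everywhere finite Borel functions. For almost all $\la$,
\[
\ve\big\|(J-z)^{-1}v-\phi(\la)\psi(z)\big\|^2=\int_\R\frac{\ve|\phi(s)-\phi(\la)|^2}{(s-\la)^2+\ve^2}\,d\rho(s)\to0 .
\]
To see this, expand the square and apply the Fatou theorem to the measures $|\phi|^2d\rho$, $\phi\,d\rho$ and $d\rho$. The same is true for $J^{(0)}$ and $u$. Hence
\[
\ve\big\|\phi(\la)\psi(z)-\phi_0(\la)\psi^{(0)}(z)\big\|^2\to0
\]
in measure on $(-1,1)$. Since $\ve\|\psi^{(0)}(z)\|^2\to\pi\tau_0(\la)>0$, we have $\phi\neq0$ almost everywhere on the set where $\phi_0\ne0$. Thus there is a compact set $E\subset(-1,1)$ of positive measure on which $f=\phi/\phi_0$ is finite and non-zero, and
\begin{equation}\label{st}
\ve\big\|f(\la)\psi(z)-\psi^{(0)}(z)\big\|^2\to0\quad\text{in measure on }E.
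\end{equation}

For $2^l\le n<2^{l+1}$, put $\ve_n=2^{-l}$, $z_n=\la+i\ve_n$ and
\[
r_n(\la)=\sum_{|m-n|\le1}\big|f(\la)\psi_m(z_n)-\psi_m^{(0)}(z_n)\big|^2 .
\]
By \eqref{st}, the averages of the numbers $\int_E\min\{1,r_n\}d\la$ over these dyadic blocks tend to zero. Therefore $r_n\to0$ in measure on $E$ along a set $\cN$ of density one. In the rest of the proof all functions are taken at $z_n$, and all limits are in measure on $E$ along $\cN$.

Recall that $\psi_m^{(0)}=-2\zeta^{m+1}$ and $|\zeta|^n\ge c$. So
\[
-2\zeta^n/\psi_{n-1}\to f,\qquad\psi_{n\pm1}/\psi_n\to e^{\mp i\theta}.
\]
We divide equation \eqref{rec} for $\psi$ by $\psi_n$ and take a limit point $(\alpha_-,\beta,\alpha_+,\gamma)$ as in Lemma~\ref{coef}. This gives $\alpha_-e^{i\theta}+\beta+\alpha_+e^{-i\theta}=\gamma\cos\theta$ almost everywhere on $E$. Hence $\alpha_\pm=\gamma/2$ and $\beta=0$, so that $a_{n-1}\to1/2$ along $\cN$.

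By \eqref{wr} and \eqref{fn},
\[
f_n=-\frac{\zeta^n}{a_{n-1}\psi_{n-1}}\cdot\frac{P_n/P_{n-1}-2a_{n-1}\zeta}{P_n/P_{n-1}-\psi_n/\psi_{n-1}} .
\]
The first factor tends to $f$. The second tends to $1$, because $P_n/P_{n-1}\in\C_+$ while both $2a_{n-1}\zeta$ and $\psi_n/\psi_{n-1}$ tend to the point $e^{-i\theta}$ of the lower half-plane. Thus $f_n(\la+i\ve_n)\to f(\la)$, and Proposition~\ref{core} yields (ii).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(iii)}]
By Proposition~\ref{suf}, $f_n$ converges in measure along a set of density one to a function $f=(\tau_0/\tau)^{1/2}e^{i\xi}$. Besides, $|f_n/f|^2=\tau/\tau_n\to1$ in $L^1_{\rm loc}$ along all $n$. Hence, for every compact $\Delta\subset(-1,1)$,
\begin{equation}\label{ces}
\sum_{n<N}\int_\Delta|f_n/f-1|^2d\la=o(N),\quad N\to\infty.
\end{equation}

The operator $(Ug)_n=\int_{-1}^1P_n\sqrt\tau\,g\,d\la$ maps $L^2(-1,1)$ isometrically onto the absolutely continuous subspace of $J$, and $e^{-itJ}U=Ue^{-it\la}$. For $J^{(0)}$ this operator is $U_0=U_+-U_-$, where the bounded operators $U_\pm$ are given by
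\[
(U_\pm g)_n=\frac1{2i}\int_0^\pi e^{\pm i(n+1)\theta}(\sqrt{\tau_0}\,g)(\cos\theta)\,d\theta .
\]
Let $X_N$ be the projection onto the coordinates $n<N$. Integrating by parts for $g\in C_0^\infty(-1,1)$, we see that
\begin{equation}\label{free}
U_+e^{-it\la}\to0,\qquad(I-X_{2t})U_0e^{-it\la}\to0
\end{equation}
strongly as $t\to+\infty$.

Set $\widetilde U=U_+e^{i\xi}-U_-e^{-i\xi}$. By \eqref{Pf}, the kernel of $U-\widetilde U$ is bounded on $\Delta$ by $C|f_n/f-1|$. Let $g$ be bounded and supported in $\Delta$. The Parseval identity in the variable $t$ and \eqref{ces} give
\[
\int_\R\big\|X_{2T}(U-\widetilde U)e^{-it\la}g\big\|^2dt=o(T).
\]
Combining this with \eqref{free}, we find that
\[
\lim_{T\to\infty}\frac1T\int_0^T\big(Ue^{-it\la}g,\,U_0e^{-it\la}e^{-i\xi}g\big)dt=\|g\|^2 .
\]
Both vectors in the scalar product have the norm $\|g\|$, so their difference tends to zero in the mean. Such functions $g$ are dense. Thus $W_+$ exists in the mean and equals $Ue^{i\xi}U_0^*$. Complex conjugation gives $W_-=Ue^{-i\xi}U_0^*$.
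\end{proof}

\subsection{Examples and comments}

\begin{remark}
Very few indices are needed to get \eqref{HS}. The proof works if \eqref{BS} is known only for $P_{n-1}$, $P_n$, $P_{n+1}$, where $n$ runs over an arbitrary infinite set.
\end{remark}

\begin{remark}
Condition \eqref{HS} alone can also be characterized. It is equivalent to the validity, on a set of positive measure, of formula \eqref{BS} with $\xi$ replaced by
\[
\xi(\la)+(\alpha_n\la+\beta_n)/\sin\theta
\]
for some real sequences such that $\alpha_{n+1}-\alpha_n\to0$ and $\beta_{n+1}-\beta_n\to0$. Indeed, under assumption \eqref{HS} we can take $\alpha_n=A_n$, $\beta_n=B_n$ by \eqref{lim}. Conversely, the proof of Lemma~\ref{coef} still applies because $\alpha_n,\beta_n=o(n)$. We then repeat the proof of \eqref{HS} in Proposition~\ref{core} for the functions $f_n(z)\exp\big((\alpha_nz+\beta_n)/\sqrt{z^2-1}\big)$ and $\ve_n=0$. The additional factor is unimodular on $(-1,1)$ and changes only the polynomial $p_n$ in \eqref{rep2}.

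Some restriction on the dependence of the phase on $n$ is indispensable. If $a_n\to1/2$ and $b_n\to0$ monotonically, however slowly, then \eqref{BS} holds with a suitable $\xi_n(\la)$ in place of $\xi(\la)$; see \cite{MNT}.
\end{remark}

\begin{example}
Corollary~\ref{C1} does not extend to arbitrary pairs of Jacobi operators. The wave operators exist for two Laguerre operators with different parameters \cite{YLag}, although the difference of these operators is not compact. What distinguishes $J^{(0)}$ in our proof is the uniform bound on $\sigma_n^-$.
\end{example}

\section{Schr\"odinger operators}

\subsection{Jost functions}

We use the standard Weyl theory \cite[Ch.~9]{Te} and keep the previous notation for the analogous objects. Let $z=k^2$, $\Im k\ge0$. Let $\varphi$ and $\psi$ solve the equation $-u''+Vu=zu$, where $\varphi(0)=0$, $\varphi'(0)=1$ and $\psi\in L^2(\R_+)$, $\psi(0)=1$. Then $\varphi'\psi-\varphi\psi'=1$, and $\rho$ is the measure of the Herglotz function $m(z)=\psi'(0,z)$. The transform with kernel $\varphi$ is a unitary map onto $L^2(d\rho)$. It diagonalizes $H$ and sends $\psi(\cdot,z)$ to $(s-z)^{-1}$. For fixed $x>0$, the functions $m_+=\psi'/\psi$ and $m_-=-\varphi'/\varphi$ map $\C_+$ to $\C_+$.

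Let $H^{(x)}$ be the operator with the potential $V{\bf 1}_{(0,x)}$. Its Weyl function $m_x$ tends to $m$ as $x\to\infty$, so $\rho_x\to\rho$ vaguely. Its Jost function is
\begin{equation}\label{fx}
f_x(z)=e^{ikx}\big(\varphi'(x)-ik\varphi(x)\big)=\frac{e^{ikx}}{\psi(x)}\cdot\frac{m_-+ik}{m_-+m_+},
\end{equation}
and $\psi^{(x)}(y)=e^{iky}/f_x$ for $y\ge x$. For $\la=k^2>0$,
\begin{equation}\label{taux}
\tau_x=\tau_0|f_x|^{-2},\qquad\tau_0=k/\pi,\qquad k\varphi(x)=\Im\big(e^{ikx}\overline{f_x}\big).
\end{equation}
Since $\ve\|\psi^{(x)}\|^2=\Im m_x(\la+i\ve)$ and $m_x(i)$ is bounded, Lemma~\ref{low} remains true for $f_x$, $x\geq1$, if the closure of $\Lambda$ is a compact subset of $(0,\infty)$.

For fixed $x$, the function $f_x$ is entire in $k$, and $f_x=1+O(|k|^{-1})$ for $\Im k\ge0$. We choose the branch $\ln f_x$ vanishing at infinity. The imaginary part of $ik\ln f_x(z)$ is then a bounded harmonic function of $z\in\C_+$. Its boundary values are $\pi\sigma_x$, where $\sigma_x(s)=\pi^{-1}\sqrt s\,\ln|f_x(s)|$ for $s>0$, while for $s<0$ it is $\sqrt{|s|}$ times the number of eigenvalues of $H^{(x)}$ below $s$. In particular, $\sigma_x^-\le\tau_x/2$.

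Let $\mathcal H$ be the class of functions analytic in $\Pi=\C\setminus[-\|V\|_\infty,\infty)$, real on $\Pi\cap\R$ and having non-negative imaginary part in $\C_+$. Splitting $\sigma_x=\sigma_x^+-\sigma_x^-$ in the Nevanlinna representation, we get
\begin{equation}\label{Fpm}
ik\ln f_x=F_x^+-F_x^-,\qquad F_x^\pm\in\mathcal H,\qquad|F_x^-(i)|\le\Im m_x(i)\le C.
\end{equation}
The same representation shows that a family in $\mathcal H$ is locally bounded in $\Pi$ if it is bounded at $z=i$, or at two points of $\Pi\cap\R$.

\subsection{The Riccati equation}

Let us set
\[
(S_\alpha u)(x)=\int_x^\infty e^{\alpha(x-y)}u(y)\,dy,\quad \alpha>0,
\]
so that $S_\alpha=(\alpha-d/dx)^{-1}$ on bounded functions and $Q=S_1V$. Below $L^2=L^2(\R_+)$. By the resolvent identity, the conditions $S_\alpha u\in L^2$ and $S_\alpha^2u\in L^2$ do not depend on $\alpha$. Condition \eqref{H2} means that $S_\alpha^2V\in L^2$.

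Put $v_0=\|V\|_\infty$, and let $\mu\ge\mu_0:=\max\{1,\sqrt{32v_0}\}$. By the contraction principle, the equation $q=S_{2\mu}(V-q^2)$ has a solution $q=q_\mu$ with $|q|\le v_0/\mu\le\mu/32$. Thus
\begin{equation}\label{ric}
-q'+2\mu q+q^2=V,\qquad|q'|\le4v_0,
\end{equation}
and $\psi(x,-\mu^2)=\exp\big(-\mu x-\int_0^xq\,dy\big)$. At $z=-\mu^2$ we have $m_+=-\mu-q$ and $m_-<0$. Hence \eqref{fx} gives
\begin{equation}\label{fq}
\ln f_x(-\mu^2)=\int_0^xq_\mu\,dy+O(|q_\mu(x)|).
\end{equation}

\begin{lemma}\label{R1}
Condition \eqref{H2} holds if and only if $S_{2\mu}q_\mu\in L^2$. In this case $q_\mu^2\in L^2$.
\end{lemma}

\begin{proof}
Let $p=S_{2\mu}q$. Then $q=2\mu p-p'$ and
\begin{equation}\label{pV}
p=S_{2\mu}^2V-S_{2\mu}^2(q^2).
\end{equation}
Let $\|\cdot\|_\delta$ be the norm in $L^2(\R_+;e^{-2\delta x}dx)$, where $0<\delta\le\mu$. Integration by parts gives
\[
\|q^2\|_\delta^2=q^3(0)p(0)+\int_0^\infty pq^2\big((2\mu-2\delta)q+3q'\big)e^{-2\delta x}dx .
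\]
It follows that $\|q^2\|_\delta\le16v_0\|p\|_\delta+C$, with $C$ independent of $\delta$. If $p\in L^2$, we let $\delta\to0$ and get $q^2\in L^2$. Then \eqref{H2} follows from \eqref{pV}.

Conversely, $\|S_{2\mu}u\|_\delta\le\mu^{-1}\|u\|_\delta$. So \eqref{pV} yields $\|p\|_\delta\le\|S_{2\mu}^2V\|_\delta+\frac12\|p\|_\delta+C$. Under condition \eqref{H2} this implies $p\in L^2$.
\end{proof}

Identity \eqref{sr} in the next proof replaces the sum rule \eqref{P2}. It compares two negative energies instead of using an expansion at infinity as in \cite{DK,KS}.

\begin{lemma}\label{R2}
If $\ln f_x(-\mu_0^2)$ and $\ln f_x(-4\mu_0^2)$ are bounded along some sequence $x\to\infty$, then \eqref{H2} holds.
\end{lemma}

\begin{proof}
Let $\mu=\mu_0$ and $w=1+(q_{2\mu}-q_\mu)/\mu$, so that $1/2\le w\le3/2$. Subtracting equations \eqref{ric} for $2\mu$ and $\mu$, we find that
\begin{equation}\label{qq}
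q_\mu+q_{2\mu}=(\ln w)'+3\mu(w^{-1}-1).
\end{equation}
Adding $3(q_{2\mu}-q_\mu)=3\mu(w-1)$, we obtain
\begin{equation}\label{sr}
4q_{2\mu}-2q_\mu=(\ln w)'+3\mu\,(w-1)^2/w .
\end{equation}
By \eqref{fq}, the integrals of the left-hand side over $(0,x)$ are bounded along our sequence. Hence $w-1\in L^2$ and $\ln w\in L^2$. Now \eqref{qq} shows that $2q_\mu-(\ln w)'\in L^2$. Since $S_\alpha(u')=\alpha S_\alpha u-u$, we get $S_{2\mu}q_\mu\in L^2$, and Lemma~\ref{R1} applies.
\end{proof}

\begin{lemma}\label{R3}
Let \eqref{H2} hold, and let $x\to\infty$. Then $Q(x)\to0$, and
\begin{equation}\label{fB}
2\mu\ln f_x(-\mu^2)-B(x)
\end{equation}
has a finite limit for every $\mu\ge\mu_0$. Moreover, $\tau_x^{-1}d\rho\to d\la$ vaguely on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $q=q_\mu$ and $r=q-Q$. Since $Q-Q'=V$, equation \eqref{ric} gives
\begin{equation}\label{rr}
r-r'=-(2\mu-1)q-q^2 .
\end{equation}
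Applying $S_1$ and Lemma~\ref{R1}, we see that $r\in L^2$. The Lipschitz functions $q\in L^4$ and $r\in L^2$ tend to zero, and hence so does $Q$. By \eqref{rr},
\[
(2\mu-1)qr=\tfrac12(r^2)'-r^2-q^2r .
\]
Therefore the integral of $q^2-Q^2=2qr-r^2$ over $(0,x)$ has a finite limit. Integrating \eqref{ric} and using \eqref{fq}, we obtain the convergence of \eqref{fB}.

For fixed $x$, the functions
\[
\varphi\psi=-(m_++m_-)^{-1},\qquad\varphi'\psi'=m_+m_-(m_++m_-)^{-1}
\]
belong to $\mathcal H$. Their measures are $\varphi^2d\rho$ and $(\varphi')^2d\rho$, because the solution $\psi-m\varphi$ is real entire in $z$. At $z=-\mu^2$ we have $m_+\to-\mu$ and
\[
\varphi\psi=\int_0^x\frac{\psi^2(x)}{\psi^2(y)}\,dy\to\frac1{2\mu},\qquad\varphi'\psi'=m_+(1+m_+\varphi\psi)\to-\frac\mu2 .
\]
By the Vitali theorem, $\varphi\psi\to i/(2k)$ and $\varphi'\psi'\to ik/2$ in $\C_+$. Thus the two measures converge vaguely on $(0,\infty)$ to $(2\pi k)^{-1}d\la$ and $(2\pi)^{-1}k\,d\la$. Since $|f_x|^2=(\varphi')^2+\la\varphi^2$, we get $|f_x|^2d\rho\to\tau_0\,d\la$.
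\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

\emph{Necessity.} Let (i) hold. The derivation of \eqref{st} used only the spectral representation, in which $\psi$ is the function $(s-z)^{-1}$. So \eqref{st} is true on a compact set $E\subset(0,\infty)$ of positive measure, with $\psi^{(0)}(y)=e^{iky}$.

For $2^l\le x<2^{l+1}$, put $\ve_x=2^{-l}$, $z=\la+i\ve_x$ and $d(y)=f(\la)\psi(y,z)-e^{iky}$. As before, $\int_x^{x+1}|d|^2dy\to0$ in measure on $E$ along a set $\cN\subset\R_+$ of density one. Since $d''=(V-z)d+Ve^{iky}$, the norms of $d''$ in $L^2(x,x+1)$ are bounded when those of $d$ are. By interpolation, $d(x)\to0$ and $d'(x)\to0$. Because $|e^{ikx}|\ge c$, we get $e^{ikx}/\psi(x)\to f$ and $m_+\to i\sqrt\la$. Now \eqref{fx} and the inequality $\Im m_->0$ show that
\[
f_x(\la+i\ve_x)\to f(\la)
\]
in measure on $E$ along $\cN$.

Take any sequence $x=x_n\to\infty$ in $\cN$. By \eqref{Fpm}, the functions $\ln f_x(z+i\ve_x)$ satisfy Assumption~\ref{A} with $N_n=1+|F_x^+(i)|$. Suppose that $N_n\to\infty$ along a subsequence. We may assume that $F_x^+/N_n\to F\in\mathcal H$, where $|F(i)|=1$. Part $1^0$ of Theorem~\ref{rig} gives $F=\gamma k$ with a real $\gamma$. But $F$ is real for large negative $z$, so $\gamma=0$, a contradiction.

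Thus $N_n$ is bounded, and the functions $\ln f_x$ are locally bounded in $\Pi$. They converge by part $2^0$ of Theorem~\ref{rig}, since they are real on $\Pi\cap\R$. The sequence was arbitrary, so they converge along $\cN$. Lemma~\ref{R2} yields \eqref{H2}, and then Lemma~\ref{R3} shows that $B(x)$ converges along $\cN$.

\emph{Sufficiency.} Let \eqref{H2} hold, and let $B(x)$ converge along a set $\cN$ of density one. By Lemma~\ref{R3}, $\ln f_x(-\mu^2)$ converges along $\cN$ for all $\mu\ge\mu_0$. Hence the functions $F_x^+$ in \eqref{Fpm} are locally bounded in $\Pi$, and $\ln f_x$ converges in $\C_+$ along $\cN$. In particular, Assumption~\ref{A} holds with $N_n=1$ for every interval $\Lambda$ with compact closure in $(0,\infty)$.

By Lemmas~\ref{fac} and \ref{R3}, the conditions of Lemma~\ref{ent} are satisfied along $\cN$. Lemmas~\ref{ent} and \ref{back} now show that $\tau>0$ almost everywhere on $(0,\infty)$, and that along $\cN$ the functions $f_x$ converge locally in measure to some $f=(\tau_0/\tau)^{1/2}e^{i\xi}$, with $|f_x/f|^2\to1$ in $L^1_{\rm loc}$. By the last assertion of Lemma~\ref{R3}, the functions $|f_x/f|^2=\tau/\tau_x$ are bounded in $L^1_{\rm loc}$ for all $x$. So \eqref{ces} holds with the sum replaced by the integral over $0<x<N$.

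Since $V=Q-Q'$ and $Q(x)\to0$, the perturbation is relatively form compact, and the essential spectrum of $H$ is $[0,\infty)$. Thus the operator $U$ with kernel $\varphi\sqrt\tau$ maps $L^2(\R_+)$ isometrically onto the absolutely continuous subspace of $H$. Let $U_\pm$ have the kernels $-(2ik)^{-1}\sqrt{\tau_0}\,e^{\mp ikx}$. Then $U_0=U_+-U_-$, and by \eqref{taux} the kernel of $U-(U_+e^{i\xi}-U_-e^{-i\xi})$ is bounded on a compact set $\Delta\subset(0,\infty)$ by $C|f_x/f-1|$. Relations \eqref{free} hold on functions supported in $\Delta$ if $X_{2t}$ is replaced by the projection onto $x<Rt$, where $R>2\max_\Delta\sqrt\la$. The end of the argument of Sect.~4.3 applies verbatim and gives $W_\pm=Ue^{\pm i\xi}U_0^*$. This is (iii), which implies (i). \qed

\subsection{An example}

The term $-Q^2$ in \eqref{ren} is the effective potential familiar from the theory of rapidly oscillating perturbations \cite{Co}. Let
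\[
V(x)=\sin(x^\beta)+\gamma(1+x)^{2-2\beta},\qquad\beta>1,\quad\gamma\in\R .
\]
Integration by parts shows that, for $j=1,2$ and $x\to\infty$,
\[
(S_1^jV)(x)=\Im\frac{e^{ix^\beta}}{(1-i\beta x^{\beta-1})^j}+\gamma x^{2-2\beta}+O(x^{-\beta}).
\]
So \eqref{H2} holds exactly for $\beta>5/4$. In this case $B(x)$ differs from
\[
\Big(\gamma-\frac1{2\beta^2}\Big)\int_0^x(1+y)^{2-2\beta}dy
\]
by a function with a finite limit. Thus the wave operators exist in the mean if and only if either $\beta>3/2$, or $5/4<\beta\le3/2$ and $\gamma=(2\beta^2)^{-1}$. In the second case $Q\notin L^2$. Hence ${\sf H}^{-2}$ cannot be replaced by ${\sf H}^{-1}$ in Theorem~\ref{T3}.

\end{document}
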